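# A one-bubble proof of the existence of infinitely many solutions to a boundary Yamabe problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Battaglia, Pu and Vaira constructed infinitely many non-radial conformal metrics with prescribed negative scalar curvature and positive boundary mean curvature. We give a short, self-contained proof of their theorem under weaker hypotheses. The method of images turns the equation for a ring of $k$ bubbles into an equation for one bubble, so the only operator to be inverted is independent of $k$. One pointwise estimate and Schauder's fixed point theorem then produce the solution.

## 1. Introduction

Consider

$$
\begin{cases}
-\dfrac{4(N-1)}{N-2}\Delta u=-K(|x|)\,u^{\frac{N+2}{N-2}},\quad u>0&\text{in }\mathbb R^N_+,\\[2mm]
-\dfrac{2}{N-2}\,\partial_Nu=H(|x|)\,u^{\frac N{N-2}}&\text{on }\partial\mathbb R^N_+ .
\end{cases}\tag{1}
$$

Throughout, $K$ and $H$ are bounded Borel functions, and $r_0>0$ is a point where

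$$
K(r_0)>0,\qquad D:=\sqrt{N(N-1)}\,\frac{H(r_0)}{\sqrt{K(r_0)}}>1 .
$$

Solutions are continuous weak solutions in $D^{1,2}(\mathbb R^N_+)$. They are classical if $K$ and $H$ are locally Hölder continuous.

### Previous results

**Theorem A** (Battaglia–Pu–Vaira [1]). *Let $N\ge5$ and $m,n\in[2,N-2)$. Suppose that $K,H$ are positive and that, near $r_0$ and for some $\gamma>0$,*

$$
\begin{aligned}
K(r)&=K(r_0)-c_0|r-r_0|^m+O(|r-r_0|^{m+\gamma}),\\
H(r)&=H(r_0)-d_0|r-r_0|^n+O(|r-r_0|^{n+\gamma}).
\end{aligned}
$$

*Assume $c_0<0$ if $m\le n$, and $d_0>0$ if $n\le m$. Then (1) has infinitely many non-radial solutions.*

The analogous theorem on the sphere is due to Wei and Yan [9], and the one for $K=0$ to Wang and Zhao [8]. On the sphere, Ji and Pu [5] recently showed that a curvature of flatness order $N-2$, not required to be radial, may admit only finitely many solutions.

To my knowledge, the only previous proof of Theorem A is the one in [1]. It follows the scheme of [9] and refers to [8, 9] for several steps. The scheme consists of:

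1. error and convolution estimates in weighted norms with $k$ centres;
2. a blow-up argument inverting the linearization at $k$ bubbles, uniformly in $k$;
3. a contraction argument, with differentiable dependence on the parameters;
4. expansions of the reduced energy and of one of its derivatives;
5. a min–max argument for the reduced energy.

On the sphere, Peng, Wang and Wei [6] locate the bubbles by local Pohozaev identities instead, but they retain the $k$-bubble reduction.

### What is new

**Theorem 1.** *Let $N\ge4$ and $2-\frac4N<\ell<N-2$. Suppose that, as $r\to r_0$,*

$$
K(r)=K(r_0)+(a+o(1))|r-r_0|^\ell,\qquad H(r)=H(r_0)-(b+o(1))|r-r_0|^\ell,
$$

*where $a,b\ge0$ and $a+b>0$. Then for every large integer $k$, problem (1) has a bounded, positive, non-radial solution $u_k$, and $\sup u_k\to\infty$. In particular, there are infinitely many non-radial solutions, even up to rotations.*

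Theorem A follows by taking $\ell=\min(m,n)$ and

$$
(a,b)=(-c_0,0),\quad(-c_0,d_0),\quad(0,d_0)
$$

in the cases $m<n$, $m=n$, $m>n$ respectively.

The main contribution is the proof. We write the solution as the sum of $k$ rotated copies of a single function $v$, which is the potential generated by the nonlinearity in one sector. The ratio of $v$ to a single bubble is uniformly close to $1$ on the whole half-space. This has the following consequences.

- Steps 1 and 2 reduce to one pointwise inequality and the Fredholm alternative for one fixed operator.
- Steps 3 and 5 are replaced by one application of Schauder's theorem.
- Step 4 is replaced by dominated convergence. The energy is never used.
- Positivity of the solution is automatic.

The wider range of $N$ and $\ell$ and the weaker remainders need no extra argument. We use no result from [1, 8, 9].

**Borrowed ideas.** The ring of bubbles, its scale, and the way of summing bubble tails in a sector come from [9]. Del Pino, Musso, Pacard and Pistoia [4] used symmetry to reduce a ring to a one-bubble problem coupled with an outer problem; here there is no outer problem. Pointwise control of a remainder relative to the approximate solution appears in Premoselli [7]. The parameters are handled as in the usual proof of the Poincaré–Miranda theorem. The bubble appears in [2]. Its non-degeneracy is due to Cruz-Blázquez, Pistoia and Vaira [3], and the appendix gives a short version of their argument.

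## 2. Notation and linear theory at one bubble

### The integral equation

We treat the interior and the boundary together. Let $\Pi=\overline{\mathbb R^N_+}$, and let $\mu$ be Lebesgue measure on $\mathbb R^N_+$ plus surface measure on $\partial\mathbb R^N_+$. Put $\nu=N-2$, $\langle y\rangle=1+|y|$, and

$$
j=\begin{cases}2&\text{in }\mathbb R^N_+,\\1&\text{on }\partial\mathbb R^N_+,\end{cases}\qquad p=1+\frac{2j}{\nu}.
$$

Each of these two pieces of $\Pi$ has dimension $\nu+j$, and $p$ is the corresponding exponent in (1).

Let $y^*$ be the reflection of $y$ in the boundary. The Neumann Green operator and the norms for its sources are

$$
Gh(x)=\int_\Pi\frac{|x-y|^{-\nu}+|x-y^*|^{-\nu}}{\nu\,|\mathbb S^{N-1}|}\,h(y)\,d\mu(y),\qquad \|h\|_s=\sup_\Pi\,\langle y\rangle^{j+s}|h|\quad(s>0).
$$

The kernel $G(x,y)$ is symmetric. We use three standard facts.

**(G1)** *If $s\ne\nu$, then $|Gh(x)|\le C_s\|h\|_s\langle x\rangle^{-\min(s,\nu)}$.*

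To see this, split the integral at $|y|=|x|/2$ and $|y|=2|x|$. For $|x|\ge1$ and $\|h\|_s=1$, the three parts are $O(|x|^{-\min(s,\nu)})$, $O(|x|^{-s})$ and $O(|x|^{-s})$.

**(G2)** *On a $\|\cdot\|_s$-bounded set, $G$ has relatively compact image in the sup norm, and it turns $\mu$-a.e. convergence into uniform convergence.*

Indeed, $x\mapsto G(x,\cdot)\langle\cdot\rangle^{-j-s}$ is continuous into $L^1(\mu)$ and vanishes at infinity. Apply Arzelà–Ascoli and dominated convergence.

**(G3)** *If $\|h\|_s<\infty$ for some $s>\nu$, then $w=Gh$ is the unique weak solution in $D^{1,2}$ of $-\Delta w=h$ in $\mathbb R^N_+$, $-\partial_Nw=h$ on $\partial\mathbb R^N_+$.*

This is Green's representation formula. Such an $h$ is a bounded functional on $D^{1,2}$ by the Sobolev and trace inequalities.

By scaling we may take $r_0=1$. After dividing $u$ by $(4N(N-1)/K(1))^{\nu/4}$, it suffices by (G3) to find positive solutions $u=O(\langle x\rangle^{-\nu})$ of

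$$
u=G(Qu^p),\qquad Q(x)=\begin{cases}-N\nu\,K(|x|)/K(1)&\text{in }\mathbb R^N_+,\\ \nu D\,H(|x|)/H(1)&\text{on }\partial\mathbb R^N_+.\end{cases}\tag{2}
$$

The hypothesis of Theorem 1 becomes

$$
Q(x)=Q_0-(\kappa+o(1))\,\big||x|-1\big|^\ell\qquad\text{as }|x|\to1.\tag{3}
$$

Here $Q_0=-N\nu$ in the interior and $Q_0=\nu D$ on the boundary. The function $\kappa\ge0$ is constant on each of the two pieces and positive on at least one.

### The bubble

Let

$$
U(y)=\big(|y+De_N|^2-1\big)^{-\nu/2},\qquad V=pQ_0U^{p-1}.
$$

Since $D>1$, the function $U$ is comparable to $\langle y\rangle^{-\nu}$, and $|V|\le C\langle y\rangle^{-j-1}$. Direct differentiation and (G3) give $U=G(Q_0U^p)$. By dilation and translation invariance, the functions

$$
Z_0=y\cdot\nabla U+\tfrac\nu2U,\qquad Z_i=\partial_iU\quad(1\le i\le N-1)
$$

satisfy $Z_i=G(VZ_i)$. They are all $O(U)$.

**Lemma 2** (non-degeneracy [3]; proved in the appendix). *Every continuous solution $\phi=O(U)$ of $\phi=G(V\phi)$ is a linear combination of $Z_0,\dots,Z_{N-1}$.*

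Call a function *symmetric* if it is even in each of $y_2,\dots,y_{N-1}$. Let $Y$ be the Banach space of bounded continuous symmetric functions on $\Pi$, with the sup norm.

Fix a nonzero radial cutoff function $\chi\ge0$. For $i=0,1$ put

$$
\alpha_i(h)=\int hZ_i\,d\mu,\qquad \zeta_i=\frac{\chi Z_i}{\int\chi Z_i^2\,d\mu}.
$$

Then $\alpha_i(\zeta_i)=1$, and $\alpha_0(\zeta_1)=\alpha_1(\zeta_0)=0$ by parity in $y_1$.

**Lemma 3.** *Fix $\sigma\in(0,1)$. There is a linear map $S$, defined on symmetric $h$ with $\|h\|_\sigma<\infty$, such that $\phi=Sh\in Y$ solves*

$$
\phi=G\big(V\phi+h-\alpha_0(h)\zeta_0-\alpha_1(h)\zeta_1\big)\tag{4}
$$

*and*

$$
|Sh|\le C\min\big(\|h\|_\sigma,\ \|h\|_{\nu+\sigma}\,U\big).\tag{5}
$$

*Moreover, $S$ has property (G2) on $\|\cdot\|_\sigma$-bounded sets.*

*Proof.* The operator $A\phi=G(V\phi)$ is compact on $Y$ by (G2). By (G1), successive applications of $A$ to a bounded function give decay of orders $\frac12,\frac32,\dots,\nu-\frac12,\nu$. Also, $A$ preserves decay of order $\nu$. If $\phi\in Y$ and $\phi-A\phi=\psi$, then $\phi=A^{\nu+1}\phi+\sum_{i=0}^{\nu}A^i\psi$. Hence

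$$
|\phi|\le C\big(\|\phi\|_\infty+\|\psi/U\|_\infty\big)\,U.\tag{6}
$$

By (6) and Lemma 2, the kernel of $I-A$ in $Y$ is spanned by $Z_0$ and $Z_1$. By the Fredholm alternative, the range has codimension two. Since $G(x,y)=G(y,x)$, the range is contained in

$$
Y_0=\Big\{\psi\in Y:\int\psi VZ_0\,d\mu=\int\psi VZ_1\,d\mu=0\Big\}.
$$

This closed subspace also has codimension two, so it equals the range. Let $L:Y_0\to Y$ be a bounded right inverse of $I-A$.

Put $\tilde h=h-\alpha_0(h)\zeta_0-\alpha_1(h)\zeta_1$, and note that $|\alpha_i(h)|\le C\|h\|_\sigma$. For $i=0,1$,

$$
\int (G\tilde h)\,VZ_i\,d\mu=\int\tilde hZ_i\,d\mu=0.
$$

We may therefore define $Sh=LG\tilde h$, and (4) holds. The first bound in (5) follows from (G1), and the second from (G1) and (6). The last assertion follows from (G2) and dominated convergence. ∎

## 3. From $k$ bubbles to one

The parameters $(\lambda,t)$ range over a rectangle

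$$
P=[\lambda_-,\lambda_+]\times[-1,1],\qquad0<\lambda_-<\lambda_+,
$$

which will be chosen in Section 5, independently of $k$. From now on $k$ is large. Constants implicit in $\lesssim$ may depend on $N,K,H,P$, but not on $k$, on $(\lambda,t)$, or on the function $\phi$ below.

Put

$$
\tau=1-\frac\ell\nu,\qquad\varepsilon=k^{-\ell/\tau},\qquad\delta=\lambda k^{-1/\tau}.
$$

The assumption on $\ell$ says exactly that $0<\tau<\nu/N$. These choices give

$$
\delta^\ell=\lambda^\ell\varepsilon,\qquad(k\delta)^\nu=\lambda^\nu\varepsilon,\qquad k\delta^\tau=\lambda^\tau.\tag{7}
$$

Use the coordinates $x=X(y)=(1+\delta t)e_1+\delta y$. For $w=\delta^{\nu/2}\,u\circ X$, equation (2) reads

$$
w=G(Q_kw^p),\qquad Q_k=Q\circ X.\tag{8}
$$

Let $R$ be the rotation by $2\pi/k$ in the $(x_1,x_2)$-plane, written in the $y$ coordinates. It is an isometry of $\Pi$ preserving $\mu$, $G$ and $Q_k$. The points $\xi_i=R^i(0)$, $0\le i<k$, form a regular polygon in the boundary, with

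$$
|\xi_i|=\frac{2(1+\delta t)}{\delta}\sin\frac{\pi i}k\ \gtrsim\ \frac{\min(i,k-i)}{k\delta}.\tag{9}
$$

Define a sector and a sum over images by

$$
\Omega=\{y\in\Pi:|y|\le|y-\xi_i|\text{ for all }i\},\qquad Tv=\sum_{i=1}^{k-1}v\circ R^{-i}.
$$

The sectors $R^i\Omega$ tile $\Pi$ up to a $\mu$-null set.

**The key observation.** *If $v>0$ solves*

$$
v=G\big(\mathbf 1_\Omega\,Q_k\,(v+Tv)^p\big),\tag{10}
$$

*then $w=v+Tv$ solves (8).*

Indeed, $w$ is $R$-invariant, so $v\circ R^{-i}=G(\mathbf 1_{R^i\Omega}\,Q_kw^p)$. Summing over $i$ gives (8).

With $v=U+\phi$, equation (10) becomes

$$
\phi=G(V\phi+h),\qquad h=h_k(\phi,\lambda,t):=\mathbf 1_\Omega Q_k(v+Tv)^p-Q_0U^p-V\phi.\tag{11}
$$

The reflections in $y_2,\dots,y_{N-1}$ conjugate $R$ to $R^{\pm1}$. Hence $h$ is symmetric whenever $\phi$ is.

## 4. The estimate

Let $W=\langle y\rangle^{-(\nu-\tau)}$, so that $U\lesssim W$. Since $p/j\le N/\nu$ and $\tau<\nu/N$, we have $\tau p<j$. Therefore

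$$
(\nu-\tau)p=\nu+2j-\tau p>\nu+j,\qquad\text{and hence}\qquad(\nu-\tau)(p-1)>j.
$$

We can thus fix small $\theta,\sigma\in(0,1)$ such that

$$
W^{p-1}\le\langle y\rangle^{-j-\sigma},\qquad W^{p-\theta}\le\langle y\rangle^{-j-\nu-\sigma}.\tag{12}
$$

We look for $\phi$ in the closed convex set

$$
\mathcal C_k=\big\{\phi\in Y:\ |\phi|\le\varepsilon^{-\theta/3}\min(\varepsilon,\varepsilon^\theta U)\big\}.
$$

Every $\phi\in\mathcal C_k$ satisfies

$$
|\phi|\le\varepsilon^{2\theta/3}U,\qquad \phi^2/U\le\varepsilon^{\theta/3}\min(\varepsilon,U).\tag{13}
$$

In particular $v=(1+o(1))U>0$ uniformly on $\Pi$. Since $T$ preserves inequalities, also $Tv=(1+o(1))TU$ uniformly.

**Lemma 4.** *For $(\phi,\lambda,t)\in\mathcal C_k\times P$,*

$$
|h|\lesssim W^{p-1}\min(\varepsilon,W).\tag{14}
$$

*If $k\to\infty$ along a sequence, $\phi_k\in\mathcal C_k$, and $(\lambda_k,t_k)\to(\lambda,t)$ in $P$, then pointwise on $\Pi$*

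$$
\varepsilon^{-1}h_k(\phi_k,\lambda_k,t_k)\longrightarrow h_\infty:=\beta\lambda^\nu V-\lambda^\ell\kappa\,|y_1+t|^\ell U^p,\tag{15}
$$

*where $\beta=2\sum_{i\ge1}(2\pi i)^{-\nu}$.*

*Proof.* Write $h=\mathrm I+\mathrm{II}+\mathrm{III}$, where

$$
\begin{aligned}
\mathrm I&=(\mathbf 1_\Omega Q_k-Q_0)\,v^p,\\
\mathrm{II}&=\mathbf 1_\Omega Q_k\big[(v+Tv)^p-v^p\big],\\
\mathrm{III}&=Q_0\big[v^p-U^p-pU^{p-1}\phi\big].
\end{aligned}
$$

*The curvature term.* By (3) and boundedness, $|Q-Q_0|\lesssim\big||x|-1\big|^\ell$ everywhere. Since $\big||X(y)|-1\big|\le\delta\langle y\rangle$, this gives

$$
|Q_k-Q_0|\lesssim\varepsilon\langle y\rangle^\ell\le\varepsilon\langle y\rangle^\nu.
$$

If $y\notin\Omega$, then $|y|\ge|\xi_i|/2$ for some $i\neq0$, so $\varepsilon\langle y\rangle^\nu\gtrsim1$ by (7) and (9). Thus on all of $\Pi$,

$$
|\mathbf 1_\Omega Q_k-Q_0|\lesssim\min(\varepsilon/U,1),\qquad\text{so}\qquad|\mathrm I|\lesssim U^{p-1}\min(\varepsilon,U).
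$$

A fixed $y$ lies in $\Omega$ for large $k$, and $|X(y)|-1=\delta(y_1+t_k)+O(\delta^2)$. By (3) and (7),

$$
\mathrm I/\varepsilon\to-\lambda^\ell\kappa\,|y_1+t|^\ell U^p.
$$

*The interaction term.* Since $U$ is invariant under rotations about the $y_N$-axis, $TU(y)=\sum_{i=1}^{k-1}U(y-\xi_i)$. On $\Omega$ we have $|y-\xi_i|\ge\max(|y|,|\xi_i|/2)$. Using (9), (7) and $\tau<1<\nu$, we obtain on $\Omega$

$$
TU\lesssim\sum_{i=1}^{k-1}|\xi_i|^{-\nu}\lesssim(k\delta)^\nu\lesssim\varepsilon,\qquad
TU\lesssim W\sum_{i=1}^{k-1}|\xi_i|^{-\tau}\lesssim W\,k\delta^\tau\lesssim W.
$$

The mean value theorem now gives

$$
|\mathrm{II}|\lesssim\mathbf 1_\Omega\,(U+TU)^{p-1}\,TU\lesssim W^{p-1}\min(\varepsilon,W).
$$

For fixed $y$, we have $U(y-\xi_i)=(1+o(1))|\xi_i|^{-\nu}$ uniformly in $i\ne0$. Hence

$$
\frac{Tv(y)}\varepsilon=(1+o(1))\,\lambda_k^\nu\sum_{i=1}^{k-1}\Big(2k\sin\frac{\pi i}k\Big)^{-\nu}\longrightarrow\beta\lambda^\nu.
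$$

For the last limit, pair $i$ with $k-i$ and use dominated convergence. It follows that $\mathrm{II}/\varepsilon\to\beta\lambda^\nu V$.

*The quadratic term.* By Taylor's formula and (13),

$$
|\mathrm{III}|\lesssim U^{p-2}\phi^2\le\varepsilon^{\theta/3}\,U^{p-1}\min(\varepsilon,U).
$$

So this term satisfies (14) and contributes nothing to (15). ∎

Since $\min(\varepsilon,W)\le\varepsilon^\theta W^{1-\theta}$, the bounds (14) and (12) give

$$
\|h\|_\sigma\lesssim\varepsilon,\qquad\|h\|_{\nu+\sigma}\lesssim\varepsilon^\theta.\tag{16}
$$

The first bound dominates $\varepsilon^{-1}hZ_i$ by a multiple of $\langle y\rangle^{-\nu-j-\sigma}\in L^1(\mu)$. So in the situation of (15),

$$
\varepsilon^{-1}\alpha_i(h)\longrightarrow\Gamma_i(\lambda,t):=\int h_\infty Z_i\,d\mu\qquad(i=0,1).\tag{17}
$$

The functions $\Gamma_i$ do not depend on the choice of $P$.

## 5. Proof of Theorem 1

### Choice of the rectangle

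By parity, $\int VZ_1\,d\mu=0$. Next, $Z_0=-\frac\nu2|y|^{-\nu}+O(|y|^{-\nu-1})$, and this expansion can be differentiated. The divergence theorem on large half-balls gives

$$
\int VZ_0\,d\mu=-\lim_{r\to\infty}\int_{\{|y|=r,\ y_N>0\}}\partial_rZ_0=-\frac{\nu^2}4|\mathbb S^{N-1}|.
$$

On each of the two pieces of $\Pi$ we have $(\nu+j)/(p+1)=\nu/2$. With the divergence taken within that piece,

$$
U^pZ_0=\frac{\operatorname{div}(y\,U^{p+1})}{p+1},\qquad U^pZ_1=\frac{\partial_1(U^{p+1})}{p+1}.
$$

Integrate by parts in (17). There are no boundary terms, because the fields $y$ and $e_1$ are tangent to $\partial\mathbb R^N_+$ and $\ell<\nu$. We obtain

$$
\Gamma_0=\lambda^\ell\int y_1f(y_1+t)\,d\rho-B\lambda^\nu,\qquad\Gamma_1=\lambda^\ell\int f(y_1+t)\,d\rho,
$$

where

$$
f(s)=\ell|s|^{\ell-1}\operatorname{sgn}s,\qquad d\rho=\frac{\kappa U^{p+1}}{p+1}\,d\mu,\qquad B=\frac{\beta\nu^2}4|\mathbb S^{N-1}|>0.
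$$

The function $f$ is odd, and it is strictly increasing because $\ell>1$. The measure $\rho$ is nonnegative, nonzero and even in $y_1$. Therefore

$$
\int f(y_1+t)\,d\rho=\frac12\int\big[f(y_1+t)-f(y_1-t)\big]\,d\rho
$$

has the sign of $t$, and

$$
\int y_1f(y_1+t)\,d\rho=\frac12\int y_1\big[f(t+y_1)-f(t-y_1)\big]\,d\rho
$$

is a positive continuous function of $t$. As $\ell<\nu$, we can fix $\lambda_-$ small and $\lambda_+$ large so that, on the sides of $P$,

$$
\Gamma_0(\lambda_-,t)>0>\Gamma_0(\lambda_+,t),\qquad\Gamma_1(\lambda,-1)<0<\Gamma_1(\lambda,1).\tag{18}
$$

### The fixed point

Let $\operatorname{proj}$ be the nearest-point projection of $\mathbb R^2$ onto $P$. On $\mathcal C_k\times P$ define

$$
\Phi_k(\phi,\lambda,t)=\Big(Sh,\ \operatorname{proj}\big(\lambda+\alpha_0(h),\ t-\alpha_1(h)\big)\Big),\qquad h=h_k(\phi,\lambda,t).
$$

By (5) and (16), $|Sh|\lesssim\min(\varepsilon,\varepsilon^\theta U)$. Since $\varepsilon^{-\theta/3}\to\infty$, the map $\Phi_k$ sends $\mathcal C_k\times P$ into itself for large $k$. Its image is relatively compact by (16) and Lemma 3.

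To check continuity, fix $k$ and take a convergent sequence of arguments. The functions $Q\circ X$ converge in $L^1_{\rm loc}(\mu)$, by continuity of translations and dilations in $L^1$. All other ingredients of $h$ converge pointwise off the walls of the limiting sector. So every subsequence has a further subsequence along which $h$ converges $\mu$-a.e. to its value at the limit. Continuity follows from (16), Lemma 3 and dominated convergence.

Schauder's theorem states that a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact. Thus $\Phi_k$ has a fixed point $(\phi_k,\lambda_k,t_k)$.

By the definition of the projection, at this fixed point

$$
\begin{aligned}
\lambda_k=\lambda_-&\ \Rightarrow\ \alpha_0(h)\le0,&\qquad t_k=-1&\ \Rightarrow\ \alpha_1(h)\ge0,\\
\lambda_k=\lambda_+&\ \Rightarrow\ \alpha_0(h)\ge0,&\qquad t_k=1&\ \Rightarrow\ \alpha_1(h)\le0.
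\end{aligned}
$$

Suppose one of these four cases occurs for infinitely many $k$. Along a subsequence $(\lambda_k,t_k)$ converges, and then (17) contradicts (18).

Hence $(\lambda_k,t_k)$ is interior to $P$ for all large $k$. An interior point of $P$ is the projection only of itself, so $\alpha_0(h)=\alpha_1(h)=0$. Equation (4) is then (11), and $v=U+\phi_k$ solves (10).

### Conclusion

By the key observation, $w=v+Tv$ solves (8). So $u_k=\delta^{-\nu/2}\,w\circ X^{-1}$ solves (2). By (13), uniformly on $\Pi$,

$$
u_k(x)=(1+o(1))\sum_{i=0}^{k-1}\delta^{-\nu/2}\,U\Big(\frac{x-X(\xi_i)}\delta\Big).
$$

For each large $k$, the function $u_k$ is therefore continuous, positive and $O(\langle x\rangle^{-\nu})$. By (G3) it lies in $D^{1,2}$ and, after undoing the normalization, solves (1).

The points $X(\xi_i)$ lie on the circle of radius $r_k=1+\delta t_k$ in the $(x_1,x_2)$-plane. By (7) and $\tau<1\le\nu/2$,

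$$
u_k(r_ke_1)\gtrsim\delta^{-\nu/2}\to\infty,\qquad u_k(r_ke_3)\lesssim k\delta^{\nu/2}\lesssim\delta^{\nu/2-\tau}\to0.
$$

Thus $\sup u_k\to\infty$, and $u_k$ is not radial, even in the variables $(x_1,\dots,x_{N-1})$. This proves Theorem 1, and with it Theorem A. ∎

## Appendix. Proof of Lemma 2

As in [3], we pass to a ball in hyperbolic space. By (G3) and elliptic regularity, $\phi$ is smooth on $\Pi$. The equations for $U$ and $\phi$ show that the bounded function $\psi=\phi/U$ satisfies

$$
\operatorname{div}(U^2\nabla\psi)=4NU^{2N/\nu}\psi\ \text{ in }\mathbb R^N_+,\qquad-\partial_N\psi=2DU^{2/\nu}\psi\ \text{ on }\partial\mathbb R^N_+.
$$

The inversion $z=(y+De_N)/|y+De_N|^2$ carries the metric $g=4U^{4/\nu}|dy|^2$ to the Poincaré metric $4|dz|^2/(1-|z|^2)^2$. It maps the half-space onto the Euclidean ball with diameter $[0,e_N/D]$. This is a hyperbolic ball whose radius $r_*$ satisfies $\coth r_*=D$. In geodesic polar coordinates about its centre, the equations become

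$$
\Delta_g\psi=N\psi\quad(r<r_*),\qquad\partial_r\psi=(\coth r_*)\,\psi\quad(r=r_*),
$$

away from the boundary point $z=0$.

That point is removable. Let $\chi_s$ be a standard cutoff that vanishes for $|z|\le s$ and equals $1$ for $|z|\ge2s$, so that $\int|\nabla\chi_s|^2\to0$ as $s\to0$. Testing with $\chi_s^2\psi$ shows that $\psi\in H^1$. Testing with $\chi_s$ times a smooth function then shows that $\psi$ is a weak solution on the whole ball. Hence $\psi$ is smooth on the closed ball.

The coefficient $F(r)$ of a spherical harmonic of degree $i$ in $\psi$ satisfies

$$
\big(\sinh^{N-1}r\;F'\big)'=\sinh^{N-1}r\,\Big(N+\frac{i(i+N-2)}{\sinh^2r}\Big)F,\qquad F'(r_*)=(\coth r_*)F(r_*).
$$

A solution of this ODE that is regular at $0$ and vanishes at some $r_1>0$ vanishes identically: multiply by $F$ and integrate over $(0,r_1)$. So the regular solutions form a space of dimension at most one, and each has constant sign.

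- For $i=0$, the regular solution is $\cosh r$, which violates the boundary condition.
- For $i=1$, it is $\sinh r$, which satisfies the boundary condition.
- For $i\ge2$, comparison with $\sinh r$ gives
$$
0=\Big[\sinh^{N-1}r\,\big(F'\sinh r-F\cosh r\big)\Big]_0^{r_*}=(i-1)(i+N-1)\int_0^{r_*}F\sinh^{N-2}r\,dr,
$$
so $F=0$.

Only degree one survives, so the solution space has dimension at most $N$. It contains the $N$ linearly independent functions $Z_0,\dots,Z_{N-1}$, which therefore span it. ∎
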